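# Completely monotone Mittag-Leffler differences: a fractional necktie theorem and optimal exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simon determined when a difference $D_{\alpha,\beta}$ of two Mittag-Leffler functions is, up to sign, completely monotone. We extend his characterization to all fractional orders $\delta\in(0,1]$ of the underlying operator and to all real $\beta$. On his "necktie" domain we strengthen complete monotonicity to the Stieltjes property. Simon also showed that $D_{\alpha,\beta}(x^\gamma)$ is completely monotone for $\gamma=1/\alpha$ on the upper part of the necktie. We raise this exponent to $2/\alpha$, and we prove that the optimal exponent is $4/\alpha-1$ on the whole necktie when $\alpha\le 2/5$ and $1/\alpha\notin\mathbb N$. We also sharpen his second theorem, settle his two open questions on complete monotonicity, and show that a threshold governs his question on positivity.

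## 1. Introduction

Let $E_{\alpha,\beta}(z)=\sum_{n\ge0}z^n/\Gamma(\beta+\alpha n)$ for $\alpha>0$ and $\beta\in\mathbb R$. "CM" means completely monotone on $(0,\infty)$. Put $F(x)=E_{\alpha,\beta}(x^\alpha)$ and
$$\mathcal L_\beta f(x)=f'(x)+\frac{\beta-1}{x}\big(f(x)-f(0)\big).$$
For $\alpha\ne1$, with $\sigma=\operatorname{sgn}(1-\alpha)$, define
$$D_{\alpha,\beta}=\mathcal L_\beta F-F,\qquad P_{\alpha,\beta}=\sigma\big(\alpha^{-1}E_{1,\beta}-F\big),\qquad Q_{\alpha,\beta}=\sigma\big(\mathcal L_\beta F-\alpha^{-1}E_{1,\beta}\big).$$
Thus $\sigma D=P+Q$. Consider the regions
$$N_+=\{0<\alpha<1,\ \beta\ge\max(\alpha,1-\alpha)\},\qquad N_-=\{0<\alpha<1,\ 0<\beta\le\min(\alpha,1-\alpha)\},$$
which form the necktie, and $R=\{1<\alpha\le2,\ \beta\ge1\}$.

### Known results

Following the work of Pollard [9] and Schneider [11] on $E_{\alpha,\beta}(-x)$, Simon [12] proved the following for $\beta>0$ and $\alpha\neq1$.

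* **Theorem A.** $D_{\alpha,\beta}$ is CM exactly on $N_+$, and $-D_{\alpha,\beta}$ is CM exactly on $N_-\cup R$.
* **Theorem B.** $P_{\alpha,\beta}$ and $Q_{\alpha,\beta}$ are CM if $\alpha\le2$ and $\beta\ge1$.
* $D_{\alpha,\beta}(x^{1/\alpha})$ is CM on $N_+$. The function $P_{\alpha,\beta}(x^{1/\alpha})$ is CM for $1/2\le\alpha<1$ and $\beta\ge1$, and is not CM for $\alpha<1/2$ and $\beta=1$.

He left three questions open [12, §3.3.3 and Remark 1(b)].

1. For $\alpha<1$, when is $Q_{\alpha,\beta}(x^{1/\alpha})$ CM? (For $\beta=1$, I read the factor $x^{\alpha-1}$ printed there as $x^{1-1/\alpha}$.)
2. Is $P_{\alpha,\beta}(x^{1/\alpha})$ CM for $\alpha<1/2$ and $\beta>1$?
3. Is $-D_{\alpha,\beta}$ nonnegative for $2<\alpha\le4$?

The closest later work I know of is that of Altaymani and Jedidi [1], which treats $\beta=1$. They show that $P_{\alpha,1}$ is a Stieltjes function for $\alpha<1$, and they study hyperbolic complete monotonicity and infinite divisibility properties of $P_{\alpha,1}$ and $D_{\alpha,1}$. Theorem B is applied in its original form in [4].

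### New results

For $0<\delta\le1$, define the fractional version of $\mathcal L_\beta$ by $\mathcal L_\beta^\delta1=0$ and $\mathcal L_\beta^\delta x^r=\frac{\Gamma(\beta+r)}{\Gamma(\beta+r-\delta)}x^{r-\delta}$ for $r>0$. For $\beta=1$ this is the Caputo derivative. Then $\mathcal L_\beta^\delta F-F$ equals
$$D^\delta_{\alpha,\beta}(x):=x^{\alpha-\delta}E_{\alpha,\alpha+\beta-\delta}(x^\alpha)-E_{\alpha,\beta}(x^\alpha).$$
This formula makes sense for every real $\beta$, and $D^1_{\alpha,\beta}=D_{\alpha,\beta}$. Let $I_0=[0,\infty)$ and $I_k=[-k,1-k]$ for integers $k\ge1$.

**Theorem 1.** *Let $0<\delta\le1$, $\alpha>0$, $\alpha\ne\delta$ and $\beta\in\mathbb R$. One of the functions $\pm D^\delta_{\alpha,\beta}$ is CM if and only if $\alpha\le1+\delta$ and the two numbers*
$$\beta+\alpha-\delta,\qquad \beta-\min(\alpha,\delta)$$
*lie in a common interval $I_k$. In that case $f=(-1)^k\operatorname{sgn}(\delta-\alpha)D^\delta_{\alpha,\beta}$ is CM. If moreover $\alpha<\delta$, then*
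$$f(x)=\int_{[0,\infty)}\frac{\mu(dt)}{(x^\alpha+t)^{\delta/\alpha}}\tag{1}$$
*for a positive measure $\mu$, and $f$ is a Stieltjes function.*

The characterization for $\delta=1$ and $\beta>0$ is Theorem A. The last assertion strengthens that theorem on the whole necktie.

For $(\alpha,\beta)\in N_+\cup N_-\cup R$, let $\gamma^*(\alpha,\beta)$ be the supremum of the $\gamma>0$ for which $|D_{\alpha,\beta}|(x^\gamma)$ is CM. Complete monotonicity is preserved by pointwise limits and by the substitution $x\mapsto x^c$ with $0<c\le1$. Hence $|D_{\alpha,\beta}|(x^\gamma)$ is CM exactly when $\gamma\le\gamma^*$. If $1/\alpha$ is an integer, then $|D_{\alpha,\beta}|$ is a finite nonnegative combination of negative powers, and $\gamma^*=\infty$.

**Theorem 2.** *Let $(\alpha,\beta)\in N_+\cup N_-\cup R$ and $1/\alpha\notin\mathbb N$.*

*(a) One always has $\gamma^*\le4/\alpha-1$. Moreover, $\gamma^*\ge2/\alpha$ on $N_+\cup R$ and $\gamma^*\ge1/\alpha$ on $N_-$.*

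*(b) If $\alpha\le2/5$, or if $\alpha\le2/3$ and $\beta\ge1-\alpha/2$, then*
$$\gamma^*=\frac4\alpha-1.$$

*(c) If $2/3\le\alpha<1$ and $\beta=1-\alpha$, then $\gamma^*=1/(2\alpha-1)$.*

The lower bounds in [12] are $1/\alpha$ on $N_+$ and $1$ on $N_-\cup R$. Part (c) shows that some restriction is needed in (b).

**Theorem 3.** *Let $\alpha\ne1$ and $\beta,\gamma>0$.*

*(a) $Q_{\alpha,\beta}$ is CM if and only if $\alpha\le2$ and $\beta\ge1$.*

*(b) For $\alpha\le1/2$, $Q_{\alpha,\beta}(x^\gamma)$ is CM if and only if $\beta\ge1$ and $\gamma\le3$. For $\alpha<1$, $Q_{\alpha,\beta}(x^{1/\alpha})$ is CM if and only if $\beta\ge1$ and $\alpha\ge1/3$.*

*(c) For $1/2\le\alpha\le2$, $P_{\alpha,\beta}(x^\gamma)$ is CM if and only if $\beta\ge\min(\alpha,1)$ and $\gamma\le1/\min(\alpha,1)$. For $\alpha>2$, $P_{\alpha,\beta}$ is not CM.*

*(d) Let $\alpha<1/2$. Then $P_{\alpha,\beta}(x^2)$ is CM for $\beta\ge1/2$, and $P_{\alpha,\beta}(x^{1/\alpha})$ is never CM. There is $\beta_P(\alpha)\in(\alpha,1/2]$ such that $P_{\alpha,\beta}$ is CM if and only if $\beta\ge\beta_P(\alpha)$.*

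This contains Theorem B and answers Questions 1 and 2. The answer to Question 3 depends on $\beta$.

**Theorem 4.** *For $2<\alpha\le4$ there is $\beta_D(\alpha)\in\big(1,\frac{\alpha+1}2\big]$ such that, for $\beta>0$, one has $-D_{\alpha,\beta}\ge0$ on $(0,\infty)$ if and only if $\beta\ge\beta_D(\alpha)$.*

I do not obtain closed forms for $\beta_P$ and $\beta_D$, nor the exact value of $\gamma^*$ beyond what Theorem 2 gives.

As in [12], the proofs factor Mellin transforms, but they do not use the results of [12]. The main new step is Proposition 4, which handles the critical exponent. The idea of using the Weber–Schafheitlin integral as a factor with Gamma-type moments is taken from Kadankova, Simon and Wang [5].

## 2. Tools

### Mellin transforms of positive measures

For an open interval $J$, write $M\in\mathcal M(J)$ if $M(s)=\int_{(0,\infty)}t^{-s}\mu(dt)$ for $\Re s\in J$, with $\mu$ a positive measure. We omit $J$ when it is clear. This class is stable under products, convergent sums and real affine changes of variable.

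A nonzero $M\in\mathcal M(J)$ is positive on $J$ and bounded on vertical lines. If it continues analytically along a larger real interval $J'$, then $M\in\mathcal M(J')$, by Landau's theorem [13, Ch. II, §5].

Let $f$ be continuous, and suppose that $\tilde f(s)=\int_0^\infty f(x)x^{s-1}dx$ converges absolutely for $s\in J\subset(0,\infty)$. Bernstein's theorem, Tonelli's theorem and uniqueness of Mellin transforms give
$$f(x^\gamma)\text{ is CM}\iff \tilde f(s)/\Gamma(\gamma s)\in\mathcal M(J).\tag{2}$$

For fixed $\alpha$, let $\mathcal S_\ell$ be the cone of functions $\int_{[0,\infty)}(x^\alpha+t)^{-\ell}\mu(dt)$ with $\mu\ge0$. If $J\subset(0,\alpha\ell)$, the beta integral gives in the same way
$$\frac{\tilde f(s)}{\Gamma(s/\alpha)\Gamma(\ell-s/\alpha)}\in\mathcal M(J)\ \Longrightarrow\ f\in\mathcal S_\ell.\tag{3}$$
For $h\ge0$ we have
$$\mathcal S_\ell\subset\mathcal S_{\ell+h},\qquad x^{-\alpha h}\mathcal S_\ell\subset\mathcal S_{\ell+h}.\tag{4}$$
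Indeed, for $h>0$,
$$\frac{\mathrm B(h,\ell)}{(y+t)^\ell}=\int_0^\infty\frac{r^{h-1}\,dr}{(y+t+r)^{\ell+h}},\qquad \frac{\mathrm B(h,\ell)}{y^h(y+t)^\ell}=\int_0^1\frac{r^{\ell-1}(1-r)^{h-1}\,dr}{(y+tr)^{\ell+h}}.$$

Since CM functions are convex and nonincreasing, we also have:

**(Z)** A CM function of the form $c+o(x)$ as $x\to0$ is constant.

The next criterion is standard; compare [7].

**Lemma 1.** *Let $G(u)=\prod_i\Gamma(a_iu+b_i)^{\varepsilon_i}$ be a finite product, with $a_i>0$, $b_i\ge0$ and $\varepsilon_i=\pm1$. If*
$$\omega(t):=\sum_i\varepsilon_i\frac{e^{-b_it/a_i}}{1-e^{-t/a_i}}\ge0\qquad(t>0),$$
*then $G\in\mathcal M(0,\infty)$.*

*Proof.* The series for the trigamma function gives $(\log G)''(u)=\int_0^\infty te^{-ut}\omega(t)\,dt$. Hence, for some real $\kappa$,
$$\log\frac{G(1+z)}{G(1)}=\kappa z+\int_0^\infty(e^{-zt}-1+zt)\,e^{-t}\omega(t)\frac{dt}t\qquad(z>-1).$$
Here $\omega(t)=O(1+1/t)$. By the Lévy–Khintchine formula, $G(1+z)/G(1)=\mathbb E e^{-zX}$ for an infinitely divisible real random variable $X$. ∎

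Write $(y)_k=\Gamma(y+k)/\Gamma(y)$. For $B\ge0$, the following functions belong to $\mathcal M(0,\infty)$:

* **(G1)** $\Gamma(u)/\Gamma(cu+B)$, for $0<c\le1$;
* **(G2)** $\Gamma(u)\,(cu+B)_k$, for $0<c\le1$ and $k\ge0$;
* **(G3)** $\Gamma(u)\Gamma(u+\theta)/\Gamma(cu+B)$, for $0<c\le2$ and $0\le c\theta\le1$.

(G1) is immediate from Lemma 1, and (G2) is (G1) times $\Gamma(cu+B+k)$. For (G3), apply Lemma 1 and note that
$$(1+e^{-\theta t})(1-e^{-t/c})\ge1-e^{-2t/c}\ge1-e^{-t}.$$
Applying (G1) in the variables $1\pm u$ also gives
$$\frac{\sin\kappa\pi u}{\sin\pi u}=\kappa\,\frac{\Gamma(1+u)\Gamma(1-u)}{\Gamma(1+\kappa u)\Gamma(1-\kappa u)}\in\mathcal M(-1,1)\qquad(0\le\kappa\le1).\tag{5}$$

### Mittag-Leffler differences

For $0<\alpha\le2$ and real $\beta$, as $\xi\to\infty$ on a ray with $|\arg\xi|<\pi/2$, one has the classical expansion [3, §18.1]
$$E_{\alpha,\beta}(\xi^\alpha)=\frac{\xi^{1-\beta}e^\xi}{\alpha}-\sum_{n=1}^N\frac{\xi^{-\alpha n}}{\Gamma(\beta-\alpha n)}+O\big(|\xi|^{-\alpha(N+1)}\big).\tag{6}$$
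Put $e_{\alpha,p}(x)=x^pE_{\alpha,p}(x^\alpha)$.

**Lemma 2.** *Let $0<\alpha_1,\alpha_2<4$ and $p_1,p_2,\eta\in\mathbb R$. Suppose that $J=\bigcap_{j=1,2}(\eta-p_j,\ \eta-p_j+\alpha_j)$ is nonempty. Then $f=x^{-\eta}(\alpha_1e_{\alpha_1,p_1}-\alpha_2e_{\alpha_2,p_2})$ has, for $\Re s\in J$, the absolutely convergent Mellin transform*
$$\tilde f(s)=\frac{\pi}{\Gamma(\eta-s)}\left[\cot\frac{\pi(s+p_1-\eta)}{\alpha_1}-\cot\frac{\pi(s+p_2-\eta)}{\alpha_2}\right].$$

*Proof.* Call the right side $M(s)$. At a fixed positive distance from the poles of the cotangents, the bracket is uniformly $O(e^{-2\pi|\Im s|/\max\alpha_j})$. Since $2\pi/\max\alpha_j>\pi/2$, Stirling's formula shows that
$$g(x)=\frac1{2\pi i}\int_{\Re s=c}M(s)x^{-s}ds$$
converges absolutely, is independent of $c\in J$, and is $O(x^{-c})$ for each such $c$. By Mellin inversion, $\tilde g=M$.

Move the line to $\Re s=\eta-T$, and let $T\to\infty$ while keeping a fixed distance from the poles. The shifted integral tends to zero, because $|\Gamma(T+i\tau)|^{-1}\le\sqrt{\cosh\pi\tau}/\Gamma(T)$ for $T\ge1/2$ [2, 5.6.7]. At $s=\eta-p_j-\alpha_jn$, the $j$-th cotangent contributes the residue $(-1)^{j-1}\alpha_jx^{p_j+\alpha_jn-\eta}/\Gamma(p_j+\alpha_jn)$. Summing over $n\ge0$ gives $g=f$. ∎

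For fixed $\alpha$ and $p<q$, write
$$\Delta_{p,q}=e_{\alpha,p}-e_{\alpha,q},\qquad\theta=(q-p)/\alpha.$$
Then $\Delta_{p,q}=\Delta_{p,r}+\Delta_{r,q}$ and $\Delta_{p,p+\alpha}=x^p/\Gamma(p)$.

If $\theta<1$ and $\alpha<4$, Lemma 2 shows that $f=x^{-\eta}\Delta_{p,q}$ satisfies
$$\tilde f(s)=\frac{\pi\sin\pi\theta}{\alpha\sin\pi u\,\sin\pi(u+\theta)\,\Gamma(z)}=\frac{\sin\pi\theta}{\pi\alpha}\cdot\frac{\Gamma(u)\Gamma(u+\theta)\Gamma(v)\Gamma(v+\theta)}{\Gamma(z)}.\tag{7}$$
Here $z,u,v$ are defined by
$$z=\eta-s=p-\alpha u=q-\alpha+\alpha v,$$
so that $u+v=1-\theta$. The strip is given by $\Re u>0$ and $\Re v>0$, that is, $q-\alpha<\Re z<p$.

We shall also use
$$\frac{(-1)^k}{\Gamma(z)}=\frac{(1-k-z)_k}{\Gamma(z+k)}.\tag{8}$$
Below, $C$ denotes a positive constant that may change from line to line.

## 3. Proof of Theorem 1

Two real numbers lie in a common $I_k$ if and only if no nonpositive integer lies strictly between them. Call a pair $p<q$ *$k$-admissible* if $p$ and $q-\alpha$ both lie in $I_k$.

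**Lemma 3.** *Let $\alpha\le1$ and let $(p,q)$ be $k$-admissible. There is a chain $p=p_0<\dots<p_n=q$ in which each pair $(p_j,p_{j+1})$ is $k$-admissible and $p_{j+1}-p_j\le\alpha$.*

*Proof.* If $q-p>\alpha$, put $r=\max(q-\alpha,\alpha-k)$. Then $p<r<q$, and both $r$ and $r-\alpha$ lie in $I_k$. So $(p,r)$ and $(r,q)$ are $k$-admissible, and $q-r\le\alpha$. Either $r=q-\alpha$, or $r-p=\alpha-k-p\le\alpha$. Induction on $\lceil(q-p)/\alpha\rceil$ finishes the proof. ∎

### The case $\alpha<\delta$

Here $D^\delta_{\alpha,\beta}=x^{-q}\Delta_{p,q}$ with $p=\beta+\alpha-\delta$ and $q=\beta$, so that $1+\theta=\delta/\alpha$. The condition in the theorem says that $(p,q)$ is $k$-admissible.

*Sufficiency.* We show that $(-1)^kx^{-q}\Delta_{p,q}\in\mathcal S_{1+\theta}$ for every $k$-admissible pair.

If $\theta=1$, this function is a nonnegative multiple of $x^{-\alpha}\in\mathcal S_1\subset\mathcal S_2$.

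If $\theta<1$, use (7) with $\eta=q$. Then $s/\alpha=u+\theta$ and $1+\theta-s/\alpha=v+\theta$. By (8), the quotient in (3), with $\ell=1+\theta$, equals
$$C\,\Gamma(u)\,(\alpha u+1-k-p)_k\cdot\frac{\Gamma(v)}{\Gamma(\alpha v+q-\alpha+k)}.$$
We have $q-\alpha+k\ge0$, and $1-k-p\ge0$ when $k\ge1$. So this product lies in $\mathcal M$ by (G1) and (G2), and (3) applies.

If $\theta>1$, take the chain from Lemma 3. By the previous cases and (4),
$$(-1)^kx^{-q}\Delta_{p_j,p_{j+1}}\in\mathcal S_{1+(q-p_j)/\alpha}\subset\mathcal S_{1+\theta}.$$
Summing over $j$ proves the claim, and hence (1).

For $\Im x>0$, the argument of $(x^\alpha+t)^{-\delta/\alpha}$ lies in $(-\pi\delta,0)$. So $f$ is holomorphic off $(-\infty,0]$, is nonnegative on $(0,\infty)$, and has $\Im f\le0$ in the upper half-plane. These properties characterize Stieltjes functions [10, Ch. 7]. In particular, $f$ is CM.

*Necessity.* Suppose that a nonpositive integer lies strictly between $p$ and $q-\alpha$. Then $\theta\ne1$.

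If $\theta<1$, the transform (7) vanishes at a real point of its strip and is not identically zero. So $\Delta_{p,q}$ changes sign.

If $\theta>1$, then $0<q-\alpha-p=\delta-2\alpha<1$. Hence $\Gamma(p)$ and $\Gamma(q-\alpha)$ are finite and have opposite signs. We have $\Delta_{p,q}\sim x^p/\Gamma(p)$ at $0$. By (6), $\Delta_{p,q}\sim x^{q-\alpha}/\Gamma(q-\alpha)$ at infinity. Again $\Delta_{p,q}$ changes sign.

### The case $\alpha>\delta$

Now $g:=-D^\delta_{\alpha,\beta}=x^{-p}\Delta_{p,q}$ with $p=\beta$ and $q=\beta+\alpha-\delta$, so that $\theta=1-\delta/\alpha\in(0,1)$. The condition in the theorem says that $\alpha\theta\le1$ and $[q-\alpha,q]\subset I_k$.

The exponents $\alpha n$ and $\alpha n-\delta$ in the series of $g$ are all distinct, so $g$ is not constant. Also $g(x)=1/\Gamma(\beta)+O(x^{\alpha\theta})$ at $0$. By (Z), the condition $\alpha\theta\le1$ is necessary. Assume it from now on, so that $\alpha\le2$.

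In (7) with $\eta=p$ we have $s=\alpha u$, and
$$M:=\frac{\tilde g(s)}{\Gamma(s)}=C\,\frac{\Gamma(u)\Gamma(u+\theta)}{\Gamma(\alpha u)}\cdot\frac{\Gamma(v)\Gamma(v+\theta)}{\Gamma(z)}.$$
This function is analytic for $-\theta<u<1-\theta$, that is, for $q-\alpha<z<q$. If one of $\pm g$ is CM, then (2) and Landau's theorem show that $M$ has no zero there. Hence $(q-\alpha,q)$ contains no nonpositive integer.

Conversely, let $[q-\alpha,q]\subset I_k$. If $k=0$, both fractions lie in $\mathcal M$ by (G3). If $k\ge1$, then $\alpha\le1$, and (8) gives
$$(-1)^kM=C\,\frac{\Gamma(u)}{\Gamma(\alpha u)}\cdot\Gamma(u+\theta)\big(\alpha(u+\theta)+1-k-q\big)_k\cdot\frac{\Gamma(v)\Gamma(v+\theta)}{\Gamma(\alpha v+q-\alpha+k)}.$$
The three factors lie in $\mathcal M$ by (G1), (G2) and (G3). By (2), $(-1)^kg$ is CM. ∎

## 4. The critical exponent

At the exponent $4/\alpha-1$, the quotient in (2) no longer decays exponentially on vertical lines. We treat this case with the following factorization.

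**Proposition 4.** *Let $0<a\le1/2$, $\rho\ge m\ge1$ and $B\ge0$. Then*
$$W(u)=\frac{\Gamma(u)\Gamma(m-u)}{\Gamma\big(a(m-u)+B\big)\,\Gamma\big((2-a)(u+\rho)\big)}\in\mathcal M(0,m).$$

*Proof.* By (G1) with $c=1$, it suffices to treat $B=0$ and $\rho=m$. Put $\lambda=1-a\in[1/2,1)$, $U=m+u$ and $V=m-u$. Cancelling factors and using $\Gamma(1+y)=y\Gamma(y)$, we find
$$W=a\lambda(1+\lambda)\,W_1W_2W_3W_4,$$
where
$$W_1=\frac{\Gamma(\lambda u)\,\Gamma(1+\lambda V)}{\Gamma(\lambda u+\frac12)\,\Gamma(1+\lambda U)},\qquad W_2=\frac{\Gamma(1+V)}{\Gamma(1+aV)\,\Gamma(1+\lambda V)},$$
$$W_3=\frac{\Gamma(1+U)\,\Gamma(1+\lambda U)}{\Gamma(1+(1+\lambda)U)}\cdot\frac{\Gamma(\lambda u+\frac12)}{\Gamma(\lambda u+1)},\qquad W_4=\frac{\Gamma(1+u)}{\Gamma(m+u)}.$$
We show that each factor lies in $\mathcal M(0,m)$. For $W_4$ this is (G1).

The Weber–Schafheitlin integral [2, 10.22.57] and the duplication formula give
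$$\int_0^\infty J_\nu(t)^2\,t^{-2w}dt=\frac{\Gamma(w)\,\Gamma(\nu+\frac12-w)}{2\sqrt\pi\,\Gamma(w+\frac12)\,\Gamma(\nu+\frac12+w)}\qquad\big(0<\Re w<\nu+\tfrac12\big).$$
Taking $w=\lambda u$ and $\nu=\frac12+\lambda m$ shows that $W_1\in\mathcal M$.

For the remaining two factors, fix $t>0$ and put $\phi(c)=1/(e^{t/c}-1)$. The function $\phi(c)/c$ increases with $c$, because $y/(e^y-1)$ decreases with $y$. The function $(\phi(c)+\frac12)/c=\coth(t/2c)/(2c)$ decreases with $c$, because $y\coth y$ increases. So $\phi$ is superadditive and $\phi+\frac12$ is subadditive:
$$0\le\phi(c+c')-\phi(c)-\phi(c')\le\tfrac12.\tag{9}$$

For $W_2$, in the variable $V$, the function $\omega$ of Lemma 1 is $\phi(1)-\phi(a)-\phi(\lambda)$. It is nonnegative by (9). (This factor is known from Kanter's representation of stable laws [6].)

For $W_3$, in the variable $u$, (9) gives
$$\omega(t)=e^{-mt}\big[\phi(1)+\phi(\lambda)-\phi(1+\lambda)\big]+\frac{e^{-t/(2\lambda)}}{1+e^{-t/(2\lambda)}}\ \ge\ \frac{e^{-t/(2\lambda)}-e^{-mt}}2.$$
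This is nonnegative because $1/(2\lambda)\le1\le m$. Lemma 1 therefore applies to both factors. ∎

To apply the proposition, we reduce the two sines in (7) to one. Let $1/2\le\theta<1$ and $w=2u+\theta-\frac12$. Then
$$2\sin\pi u\,\sin\pi(u+\theta)=\sin\pi w-|\cos\pi\theta|.$$
For $0<u<1-\theta$ this quantity is positive, and $0<w<1$. Hence
$$\frac1{\sin\pi u\,\sin\pi(u+\theta)}=H(w)\,\Gamma(w)\Gamma(1-w),\qquad H(w)=\frac2\pi\sum_{n\ge0}\Big(\frac{|\cos\pi\theta|}{\sin\pi w}\Big)^n.\tag{10}$$
Since $\pi/\sin\pi w=\Gamma(w)\Gamma(1-w)\in\mathcal M(0,1)$, we have $H\in\mathcal M$ on this range of $w$.

**Proposition 5.** *Let $\alpha\le1$, $\gamma=4/\alpha-1$, $q-p\ge\alpha/2$ and $f=x^{-\beta}\Delta_{p,q}$.*

*(i) If $p\ge\alpha/2$ and $q\le\beta$, then $f(x^\gamma)$ is CM.*

*(ii) If $p\ge\alpha/2-1$ and $q\le\min(0,\beta-\alpha)$, then $-f(x^\gamma)$ is CM.*

*Proof.* Cut $[p,q]$ into $\lfloor2\theta\rfloor$ equal pieces. Each piece has length in $[\alpha/2,\alpha)$ and inherits the hypotheses. So we may assume $1/2\le\theta<1$.

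Put $a=\alpha/2$, $r=p+a(\theta-\frac12)$ and $\rho=(\beta-r)/a$. Then $p\le r\le q-a$. In (7) with $\eta=\beta$ we have $z=r-aw$ and $\gamma s=(2-a)(w+\rho)$. By (10),
$$\frac{\tilde f(s)}{\Gamma(\gamma s)}=C\,H(w)\,\frac{\Gamma(w)\Gamma(1-w)}{\Gamma(r-aw)\,\Gamma\big((2-a)(w+\rho)\big)}.$$

In case (i), $r\ge a$ and $\rho\ge1$. The last fraction lies in $\mathcal M$ by Proposition 4 with $m=1$ and $B=r-a$.

In case (ii), $a-1\le r<0$ and $\rho\ge3$. With $w'=w+1$, the negative of the last fraction equals
$$\Big(a+\frac{|r|}w\Big)\cdot\frac{\Gamma(w')\Gamma(2-w')}{\Gamma\big(a(2-w')+r+1-a\big)\,\Gamma\big((2-a)(w'+\rho-1)\big)}.$$
The first factor lies in $\mathcal M$ because $1/w=\int_1^\infty t^{-w-1}dt$. The second does by Proposition 4 with $m=2$.

In both cases (2) finishes the proof. ∎

### Proof of Theorem 2

Write $D=D_{\alpha,\beta}$.

**(a), upper bound.** The function $D$ is holomorphic on the Riemann surface of the logarithm. By (6), on each ray with $|\arg\xi|<\pi/2$,
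$$D(\xi e^{2\pi i/\alpha})=e^{-2\pi i/\alpha}\xi^{\alpha-1}E_{\alpha,\alpha+\beta-1}(\xi^\alpha)-E_{\alpha,\beta}(\xi^\alpha)\sim\frac{e^{-2\pi i/\alpha}-1}{\alpha}\,\xi^{1-\beta}e^\xi.$$
The constant is nonzero because $1/\alpha\notin\mathbb N$. So $D$ is unbounded at infinity on every ray with $|\arg x-2\pi/\alpha|<\pi/2$.

If $|D|(y^\gamma)$ is CM, its Laplace representation and analytic continuation show that $D$ is bounded at infinity on every ray with $|\arg x|<\gamma\pi/2$. Therefore $\gamma\pi/2\le2\pi/\alpha-\pi/2$, that is, $\gamma\le4/\alpha-1$.

**(a), lower bounds.** On $N_-$, the bound $1/\alpha$ follows from (1).

On $N_+$, Lemma 3 writes $D$ as a sum of terms $x^{-h}\cdot x^{-q}\Delta_{p,q}$, where $h\ge0$, the pair $(p,q)$ is $0$-admissible, and $\theta\le1$. It suffices to treat $f=x^{-q}\Delta_{p,q}$. If $\theta=1$, then $f$ is a nonnegative multiple of $x^{-\alpha}$. If $\theta<1$, then (7) and the duplication formula give
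$$\frac{\tilde f(s)}{\Gamma(2s/\alpha)}=C\,4^{-u}\,\frac{\Gamma(u)}{\Gamma(u+\theta+\frac12)}\cdot\frac{\Gamma(v)\Gamma(v+\theta)}{\Gamma(\alpha v+q-\alpha)}.$$
This lies in $\mathcal M$ by (G1) and (G3), so $f(x^{2/\alpha})$ is CM.

For $R$, consider more generally $f=x^{-p}\Delta_{p,q}$ with $q\ge\alpha$, $\alpha\le2$, $\theta<1$ and $\alpha\theta\le1$. By (7) and (G3),
$$\frac{\tilde f(s)}{\Gamma(\gamma s)}=C\,\frac{\Gamma(u)\Gamma(u+\theta)}{\Gamma(\alpha\gamma u)}\cdot\frac{\Gamma(v)\Gamma(v+\theta)}{\Gamma(\alpha v+q-\alpha)}\in\mathcal M\quad\text{if }\ \alpha\gamma\le\min(2,1/\theta).\tag{11}$$
On $R$, the function $-D$ has this form, with $p=\beta$, $q=\beta+\alpha-1$ and $\theta=1-1/\alpha\le1/2$. So $\gamma^*\ge2/\alpha$.

**(b)** Let $p=\alpha+\beta-1$, so that $D=x^{-\beta}\Delta_{p,\beta}$. If $\alpha\le2/3$ and $\beta\ge1-\alpha/2$, then $p\ge\alpha/2$ and $\beta-p=1-\alpha\ge\alpha/2$. So Proposition 5(i) applies.

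Now let $\alpha\le2/5$, which means $1-2\alpha\ge\alpha/2$. On $N_+$ we have $p\ge0$ and
$$D=\frac{x^{\alpha-1}}{\Gamma(p)}+x^{-\beta}\Delta_{p+\alpha,\beta}.$$
On $N_-$ we have $p>\alpha-1$, $-1<\beta-\alpha\le0$ and
$$-D=-\frac{x^{-\alpha}}{\Gamma(\beta-\alpha)}-x^{-\beta}\Delta_{p,\beta-\alpha}.$$
In each formula the first term is a nonnegative multiple of a negative power. The second term is covered by Proposition 5(i) on $N_+$ and by Proposition 5(ii) on $N_-$. Together with (a), this gives $\gamma^*=4/\alpha-1$.

**(c)** Since $e_{\alpha,0}=e_{\alpha,\alpha}$, for $\beta=1-\alpha$ we have $-D=x^{-\beta}\Delta_{\beta,\alpha}$, with $\theta=(2\alpha-1)/\alpha\in[1/2,1)$. By (11), $\gamma^*\ge1/(2\alpha-1)$. On the other hand, $-D(x)=1/\Gamma(\beta)+O(x^{2\alpha-1})$ at $0$, and $D$ is not constant. So (Z) gives the reverse inequality. ∎

## 5. Proof of Theorem 3

Write $P=P_{\alpha,\beta}$ and $Q=Q_{\alpha,\beta}$. If $\alpha>2$, then as $x\to0$,
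$$Q(x)=Q(0)+\frac{x}{\alpha\Gamma(\beta+1)}+o(x),\qquad P(x)=P(0)-\frac{x}{\alpha\Gamma(\beta+1)}-\frac{x^2}{\alpha\Gamma(\beta+2)}+o(x^2).$$
So $Q$ is not nonincreasing and $P$ is not convex. Neither is CM.

From now on let $\alpha\le2$. Put $a=\min(\alpha,1)$, $b=\max(\alpha,1)$ and
$$K(s)=\cot\frac{\pi s}b-\cot\frac{\pi s}a=\frac{\sin\big(\pi s(\frac1a-\frac1b)\big)}{\sin(\pi s/a)\,\sin(\pi s/b)}.$$
This function is positive on $(0,a)$. Lemma 2 gives
$$\tilde P(s)=\frac{\pi K(s)}{\alpha\Gamma(\beta-s)}\quad(0<\Re s<a),\qquad \tilde Q(s)=\frac{\pi K(1-s)}{\alpha\Gamma(\beta-s)}\quad(1-a<\Re s<1).\tag{12}$$

**Sufficient conditions.** Let $c=\max(a,1/2)$ and $L(s)=K(s)\sin(\pi s/c)$. Then
$$L(s)=\frac{\sin\big(\pi s(\frac1a-\frac1b)\big)}{\sin(\pi s/b)}\quad\text{if }\tfrac12\le\alpha\le2,\qquad L(s)=1+\frac{\sin\big(\pi s(\frac1\alpha-2)\big)}{\sin(\pi s/\alpha)}\quad\text{if }\alpha<\tfrac12.$$
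By (5), with $\kappa=b/a-1$ and $\kappa=1-2\alpha$ respectively, $L\in\mathcal M(-a,a)$.

With $v=1-s/c$ we have
$$\frac{\tilde P(s)}{\Gamma(s/c)}=C\,L(s)\,\frac{\Gamma(v)}{\Gamma(cv+\beta-c)}.$$
By (G1) and (2), $P(x^{1/c})$ is CM for $\beta\ge c$. This proves sufficiency in (c) and the first claim of (d).

With $s=1-c+cu$ we have
$$\frac{\tilde Q(s)}{\Gamma(\gamma s)}=C\,L(1-s)\,\frac{\Gamma(u)\Gamma(1-u)}{\Gamma\big(c(1-u)+\beta-1\big)\,\Gamma(\gamma s)}.$$
Let $\beta\ge1$. If $\gamma=1/c$, then $\gamma s=u+1/c-1$, and the last fraction is a product of two functions of type (G1). So $Q(x^{1/c})$ is CM.

If $\alpha\le1/2$ and $\gamma=3$, then $c=1/2$ and $\gamma s=\frac32(u+1)$. The last fraction is then the function of Proposition 4, with $1/2$ in place of $a$, $\rho=m=1$ and $B=\beta-1$. So $Q(x^3)$ is CM. These two facts give all the sufficiency claims in (a) and (b).

**Necessity in (a) and (b).** If $0<\beta<1$, then $\tilde Q(s)<0$ for $s$ close to $1$, by (12). So $Q$ takes negative values.

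If $\alpha<1$, then $|K(1-s)|\sim2e^{-2\pi|\Im s|}$ on vertical lines. By Stirling's formula, $|\tilde Q(s)/\Gamma(\gamma s)|$ is asymptotic to a positive constant times a power of $|\Im s|$ times $e^{(\gamma-3)\pi|\Im s|/2}$. For $\gamma>3$ it is unbounded, so $Q(x^\gamma)$ is not CM. In particular, $Q(x^{1/\alpha})$ is not CM for $\alpha<1/3$.

**Necessity in (c).** If $\beta<a$, then $\tilde P$ vanishes at $s=\beta$, so $P$ changes sign. Also $P$ is not constant and $P(x)=P(0)+O(x^a)$ at $0$. So (Z) forces $\gamma\le1/a$.

**The rest of (d).** For $\alpha<1/2$,
$$P(x^{1/\alpha})=P(0)-\frac{x}{\Gamma(\beta+\alpha)}-\frac{x^2}{\Gamma(\beta+2\alpha)}+o(x^2)\qquad(x\to0).$$
This function is not convex, hence not CM.

Termwise integration gives, for $\beta,\epsilon>0$,
$$P_{\alpha,\beta+\epsilon}(x)=\frac1{\Gamma(\epsilon)}\int_0^1t^{\beta-1}(1-t)^{\epsilon-1}P_{\alpha,\beta}(xt)\,dt.\tag{13}$$
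So the set of $\beta>0$ for which $P_{\alpha,\beta}$ is CM is stable under increasing $\beta$. It is closed in $(0,\infty)$ by continuity, and it contains $1/2$. It does not contain $\alpha$, because (6) gives $P_{\alpha,\alpha}(x)\sim x^{-2\alpha}/\Gamma(-\alpha)<0$ at infinity. Hence it equals $[\beta_P,\infty)$ for some $\beta_P\in(\alpha,1/2]$. ∎

## 6. Proof of Theorem 4

For $\alpha>1$, identity (13) also holds with $D$ in place of $P$. So the set of $\beta>0$ for which $-D_{\alpha,\beta}\ge0$ is closed in $(0,\infty)$ and stable under increasing $\beta$. It remains to show that this set omits $1$ and contains $(\alpha+1)/2$.

Termwise integration gives, for $y>1$,
$$-\int_0^\infty e^{-xy}x^{\beta-1}D_{\alpha,\beta}(x)\,dx=\Phi_\beta(y):=y^{1-\beta}\,\frac{1-y^{\alpha-1}}{1-y^\alpha}.$$
The function $\Phi_\beta$ is analytic on $(0,\infty)$. By the theorems of Landau and Bernstein and uniqueness of Laplace transforms, $-D_{\alpha,\beta}\ge0$ if and only if $\Phi_\beta$ is CM.

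Since $\alpha>2$, we have $\Phi_1(y)=1+o(y)$ at $0$. By (Z), $\Phi_1$ is not CM.

Now take $\beta=(\alpha+1)/2$. Put $\theta=1-1/\alpha\in(1/2,1)$ and $u=(s+1-\beta)/\alpha$. For $\beta-1<\Re s<\beta$, Euler's cotangent integral and (10) give
$$\tilde\Phi_\beta(s)=\frac1\alpha\int_0^\infty\frac{t^{u-1}-t^{u+\theta-1}}{1-t}\,dt=\frac{\pi\sin\pi\theta}{\alpha\sin\pi u\,\sin\pi(u+\theta)}=C\,H(w)\,\Gamma(w)\Gamma(1-w),$$
where $w=2s/\alpha-\frac12$.

Up to a positive constant, $\Gamma(w)\Gamma(1-w)$ is the Mellin transform of $h(y^{\alpha/4})$, where
$$h(y)=\frac1{y(1+y^2)}=\int_0^\infty e^{-yt}(1-\cos t)\,dt.$$
Since $\alpha\le4$, the function $h(y^{\alpha/4})$ is CM. By (2), $\Gamma(w)\Gamma(1-w)/\Gamma(s)\in\mathcal M$. As $H\in\mathcal M$, it follows that $\tilde\Phi_\beta(s)/\Gamma(s)\in\mathcal M$. So $\Phi_\beta$ is CM, again by (2). ∎
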